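# The size of the set of unbounded orbits in the plaid model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz proved that the plaid polyhedron exchange has an unbounded orbit at every irrational parameter. We prove that, at every irrational parameter, the set of points with unbounded orbits has Hausdorff dimension at least 2 and volume zero, and that every infinite orbit is unbounded in every direction. The dimension equals 2 for a residual set of parameters and lies strictly between 2 and 3 for almost every parameter. The proofs rest on an explicit height function.

## 1. Introduction

For $P\in(0,1)$, the plaid polyhedron exchange transformation (PET) of [S1] acts on
$$\widehat X_P=\mathbb R^3/\langle(4,2P,2P),(0,2,0),(0,0,2)\rangle ,$$
with coordinates $(T,U_1,U_2)$. Each region of its partition is labelled by a unit square, which is either empty or contains an oriented connector between two sides. Points with the empty label are fixed. Other points move by $\pm(2P,2P,2P)$ if the connector exits east or west, and by $\pm(2,0,2P)$ if it exits north or south.

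The successive connectors of an orbit form its *plaid path* in the plane. An orbit is *well defined* if it avoids the walls of the partition. Let $\mathcal U_P$ be the set of points with a well-defined infinite orbit.

A *circle* will mean a closed geodesic of $\widehat X_P$ in the direction $(0,-1,1)$. The circles are the fibres of a projection onto a 2-torus, which gives the meaning of "almost every circle".

### Previous results

The main theorem of [S2] says that for irrational $P$ there is an infinite orbit whose path has unbounded projections on both coordinate axes. Its proof produces a Cantor set of such points, minus a countable set, on one particular circle. These orbits form a set of dimension at most 1.

Schwartz related the model to outer billiards on kites in [S3] and collected the theory in [S4]. For the special orbits of outer billiards on irrational kites, which start on a countable union of lines, he proved in [S5] that every orbit is periodic or unbounded in both time directions. The unbounded ones form a set of length zero, whose dimension can be any number in $[0,1]$.

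I know of no earlier result on the volume of $\mathcal U_P$, and of no lower bound exceeding 1 for its dimension. I have not been able to consult the full text of [S4], and rely on the arXiv papers for precise statements.

### New results

**Theorem 1.** Let $P\in(0,1)$ be irrational.

* (a) Almost every circle meets $\mathcal U_P$. In particular $\mathcal H^2(\mathcal U_P)>0$ and $\dim_H\mathcal U_P\ge2$.
* (b) The path of every well-defined infinite forward or backward orbit has unbounded projection on every line.
* (c) Almost every point of $\widehat X_P$ is periodic.

**Theorem 2.**

* (a) For almost every $P$, and for every badly approximable $P$,
$$2<\dim_H\mathcal U_P<3 .$$
Moreover, there is $\varepsilon(P)>0$ such that almost every circle meets $\mathcal U_P$ in a set of dimension at least $\varepsilon(P)$.
* (b) For a residual set of irrational $P$, $\dim_H\mathcal U_P=2$. Thus the dimension bound in Theorem 1(a) is sharp.

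Theorem 1(c) holds at all irrational parameters. In Hooper's related Truchet system, by contrast, the nonperiodic set can have positive measure [H].

The proofs do not use the main theorem of [S2]. The use of lines of small capacity as barriers is due to Schwartz. Height functions play a similar role in Pete's work on corner percolation [Pe]. The Fourier argument in §6 follows Petersen [Pt], and the lower bound in §7 is in the spirit of Aizenman and Burchard [AB].

### Facts quoted

We use the following from [S1, §§2–3]; see also [S2, §§2–3].

**(F1)** As $P$ varies, each region sweeps out a finite union of convex 4-polytopes. The unoriented labels are invariant under translation by $(2,P,P)$.

**(F2)** In all but finitely many fibres $T=\text{const}$, the partition is a $4\times4$ checkerboard. The rows carry the four letters N, S, E, W, and so do the columns. The connector of a rectangle joins the sides named by its row and column, and is empty if the letters agree. So crossing a wall in such a fibre changes the unoriented label.

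**(F3)** Let $p/q\in(0,1)$ be reduced with $pq$ even. Put $\omega=p+q$, $P=2p/\omega$ and $Q=2-P$. Give the lines of slope $-P$ or $-Q$ through $(0,k)$, $k\in\mathbb Z$, the value $Pk+1$. Give the lines $x=k$ and $y=k$ the value $2Pk$. Reduce values mod 2 into $[-1,1)$. The intersection of a slanted line and a grid line is *light* if their values have the same sign and that of the slanted line has smaller modulus. Then the connector labelling
$$\Xi(x,y)=(2Px+2y,\ 2Px,\ 2Px+2Py)$$
joins those sides of the grid square centred at $(x,y)$ that contain exactly one light point, counted with multiplicity.

## 2. A height function

Put $\alpha=P/2$ and $Q=2-P$. Let $\langle x\rangle\in[-\frac12,\frac12)$ represent $x$ mod 1, and write $\|x\|=|\langle x\rangle|$. Define $s(x)=\frac12-x+\lfloor x\rfloor$ and
$$\lambda(x,c)=\lfloor x\rfloor-\lfloor x-\langle c\rangle\rfloor=s(x)-s(x-c)+\langle c\rangle .$$
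Thus $\lambda(x,c)=\operatorname{sgn}\langle c\rangle$ if $\langle x\rangle$ lies between $0$ and $\langle c\rangle$ (left endpoint included), and $\lambda(x,c)=0$ otherwise.

Given $z=(t,u,v)\in\mathbb R^3$ and $(m,n)\in\mathbb Z^2$, set
$$(\theta_1,\theta_2,\theta_3,\theta_4)=(u,\ v,\ v+t,\ u-t),\qquad \mu_i(k)=\theta_i+k\alpha,$$
$$a_m=\lfloor t+Pm\rfloor,\qquad b_m=2m-1-a_m,$$
$$(N_1,N_2,N_3,N_4)=(n+a_m,\ n-a_m-1,\ n+b_m,\ n-b_m-1).$$
Choose $G_i:\mathbb Z\to\mathbb R$ with $G_i(k)-G_i(k-1)=(-1)^ks(\mu_i(k))$. The *height function* of $z$ is
$$h(m,n)=G_1(N_1)-G_2(N_2)+G_3(N_3)-G_4(N_4).\tag{1}$$

We call the lines $x=m$ *columns* and the lines $y=n$ *rows*.

**Increments along columns.** Write $\phi_i=\mu_i(N_i)$. We have $N_1\equiv N_4\not\equiv N_2\equiv N_3\pmod 2$, and
$$\phi_1-\phi_4=\phi_3-\phi_2=c_m:=t+2m\alpha,$$
$$\phi_1-\phi_3=\phi_4-\phi_2=c'_m:=u-v-t+(a_m-b_m)\alpha .$$
Hence $V(m,n):=h(m,n)-h(m,n-1)$ satisfies
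$$\begin{aligned}(-1)^{N_1}V&=s(\phi_1)+s(\phi_2)-s(\phi_3)-s(\phi_4)\\&=\lambda(\phi_1,c_m)-\lambda(\phi_3,c_m)=\lambda(\phi_1,c'_m)-\lambda(\phi_4,c'_m).\end{aligned}\tag{2}$$

**Increments along rows.** Let $\mathcal I_m$ consist of the pairs $(1,k)$ with $a_m<k\le a_{m+1}$ and the pairs $(3,k)$ with $b_m<k\le b_{m+1}$. There are exactly two pairs, and their $k$'s have opposite parity. Put
$$d_n=u+v+2n\alpha=\mu_1(n+k)+\mu_2(n-k)=\mu_3(n+k)+\mu_4(n-k).$$
The function $s$ is odd away from the integers. So, if none of the $\mu_i$ involved is an integer,
$$h(m+1,n)-h(m,n)=\sum_{(i,k)\in\mathcal I_m}(-1)^{n+k}\lambda(\mu_i(n+k),d_n).\tag{3}$$

The increments (2) and (3) lie in $\{0,\pm1\}$. Call a grid edge *on* if its increment is nonzero.

**Symmetries.** Substitution shows the following, up to the sign of $h$ and an additive constant.

* Adding $(Pm,n\alpha,n\alpha)$ to $z$ replaces $h$ by $h(\cdot+m,\cdot+n)$.
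* Adding an element of $\Gamma=\langle(1,-\alpha,\alpha),(0,1,0),(0,0,1)\rangle$ leaves $h$ unchanged.

We identify $z$ with
$$(T,U_1,U_2)=(2t+P+1,\ 2t-2u+P+1,\ 2t+2v+2P-1).$$
Then $\widehat X_P$ doubly covers $X=\mathbb R^3/\Gamma$, and circles have direction $(0,1,1)$. We represent points of $X$ with $t\in[0,1)$ and $u,v\in\mathbb T=\mathbb R/\mathbb Z$. The circles of $X$ are then parametrized by
$$\pi(z)=(\theta_1-\theta_4,\ \theta_1-\theta_3)\in\mathbb T^2 .$$

Fix an irrational $P$. Let $\mathcal T$ be the countable set of translates by $\mathbb Z+P\mathbb Z$ of $0$ and of the exceptional values of $t$ in (F2). Call $z$ *regular* if $t\notin\mathcal T$ and no $\mu_i(k)$ is an integer. The other points lie in countably many planes. Write $S_0=[0,1]^2$.

**Lemma 1.** A regular point $z$ lies on no wall, and its connector joins exactly the on-edges of $S_0$.

*Proof.* First take a parameter as in (F3), and $z_0=(0,\frac12,\frac12)$. Suppose $\omega\nmid m$. The slanted lines meeting the edge from $(m,n-1)$ to $(m,n)$ have intercepts $N_1$ and $N_3$. If also $\omega\nmid m+1$, those meeting the edge from $(m,n)$ to $(m+1,n)$ have intercepts $n+k$ with $(i,k)\in\mathcal I_m$.

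The values in (F3) are $2\mu_i(k)$, $2c_m$ and $2d_n$ mod 2, so an intersection is light exactly when the corresponding $\lambda$ is nonzero. By (2) and (3), such an edge is on exactly when it contains one light point.

Modulo $\Gamma$,
$$\Xi(m+\tfrac12,n+\tfrac12)=z_0+(Pm,n\alpha,n\alpha).$$
Since $\gcd(2p,\omega)=1$, these points and their $\Gamma$-translates form the grid $z_0+\omega^{-1}\mathbb Z^3$. Hence the unoriented label is given by the on-edges of $S_0$ at every point of this grid with $t,t+P\notin\mathbb Z$. As $p/q$ varies, these pairs (parameter, point) are dense.

Near our regular pair $(P,z)$, the set of on-edges of $S_0$ is constant. By (F1), all regions adjacent to $(P,z)$ therefore have this unoriented label. By (F2), $z$ is on no wall. ∎

Thus, for regular $z$, every square has zero or two on-edges. Joining their midpoints gives disjoint *curves*, which we orient with the larger value of $h$ on the left. Both lifts of $z$ to $\widehat X_P$ have well-defined orbits, and their paths trace the curve $\gamma(z)$ through $S_0$. As $P$ is irrational, these orbits are infinite exactly when $\gamma(z)$ is.

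An *arc* means a compact subarc of a curve of some regular point. Every finite piece of a well-defined infinite path is an arc, because it persists when the starting point is perturbed.

## 3. Two local tests

The first test is immediate from the definition of $\lambda$.

**Row test.** Suppose $2Y\equiv d_n$ and $Y\equiv y_*+\eta\pmod 1$, where $y_*\in\{0,\frac12\}$ and $|\eta|<\frac14$. Then $\lambda(Y+\xi,d_n)$ equals $\operatorname{sgn}\eta$ if $\|\xi-y_*\|<|\eta|$, and equals $0$ if $\|\xi-y_*\|>|\eta|$.

A *frame* is a vector $r\in\mathbb Z^4$ with $r_1+r_2=r_3+r_4$, with $r_1-r_4$ even and $r_1-r_3$ odd. Its *first column* is the column on which $N_1-N_4=r_1-r_4$, namely $m=(r_1-r_4)/2$. A *second column* is a column on which $N_1-N_3=r_1-r_3$. Second columns exist, because
$$N_1-N_3=2\lfloor t-(1-P)m\rfloor+1\tag{4}$$
takes every odd value. For a frame put $x_i=\langle\mu_i(r_i)\rangle$. Let $\chi_i=1$ if $x_i>0$, and $\chi_i=0$ otherwise.

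**Lemma 2 (column test).** Let $z$ be regular, and suppose all $|x_i|<\rho\le\frac1{10}$. Consider a vertical on-edge such that $\|(N_i-r_i)\alpha\|>\rho$ whenever $N_i\ne r_i$.

* If it is on the first column, then $(-1)^{r_1}V\in\{\chi_1-\chi_4,\ \chi_2-\chi_3\}$.
* If it is on a second column, then $(-1)^{r_1}V\in\{\chi_1-\chi_3,\ \chi_2-\chi_4\}$.

*Proof.* On the first column, $N_1-r_1=N_4-r_4=:k$ and
$$\lambda(\phi_1,c_m)=\lfloor k\alpha+x_1\rfloor-\lfloor k\alpha+x_4\rfloor .$$
This is $\chi_1-\chi_4$ if $k=0$, and $0$ otherwise. Likewise $\lambda(\phi_3,c_m)$ is $\chi_3-\chi_2$ if $N_3=r_3$, and $0$ otherwise. Exactly one of the two is nonzero, and in either case $N_1\equiv r_1\pmod2$. Now use (2). For a second column, use the last expression in (2) in the same way. ∎

A *denominator* means the denominator $q\ge2$ of a continued fraction convergent of $\alpha$. We use two standard facts.

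**(D1)** $\|k\alpha\|>1/(2q)$ for $0<|k|<q$.

**(D2)** Any $q$ consecutive terms of a progression with difference $\alpha$ meet every interval of length $2/q$ in $\mathbb T$. By doubling, the same holds with difference $2\alpha$ and length $4/q$.

## 4. Curves leave every strip

Let $F:[1,\infty)\to[1,\infty)$. Call a scale $w\ge1$ *$(F,M)$-tame* if $[Nw,F(N)w]$ contains a denominator for every $N\in[1,M]$. For any fixed $w$ there is an $F$ for which $w$ is $(F,M)$-tame for all $M$.

In this section, constants may depend on $P$ and $F$, but not on $w$ or $z$. For $M$ large enough in terms of the constants involved, (D1) and (D2) give:

**(S)** For each $C$ there is $\delta>0$ with $\|k\alpha\|>\delta/w$ for $0<|k|\le Cw$.

**(D)** For each $\delta>0$ there is $C$ such that any $Cw$ consecutive terms of a progression with difference $2\alpha$ meet every interval of length $\delta/w$.

Each proof uses these finitely many times, and $M$ is chosen last.

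**Lemma 3.** There are $C$ and $M$ such that, if $w$ is $(F,M)$-tame, every arc in a vertical strip of width $w$ has vertical extent at most $Cw$.

*Proof.* Put $Y_n=d_n/2$ and write $\mu_i(n+k)=Y_n+\xi_{i,k}$. Here
$$\xi_{i,k}=\theta_i-(u+v)/2+k\alpha$$
does not depend on $n$. The horizontal edges meeting the strip involve $O(w)$ consecutive values of $k$ for each $i\in\{1,3\}$.

Apply (S) to the numbers $2(k-k')$. For a small constant $\delta$, each of the two families has at most one $\xi_{i,k}$ within $\delta/w$ of $\{0,\frac12\}$. So for some $y_*\in\{0,\frac12\}$, at most one $\xi_{i,k}$ in total is within $\delta/w$ of $y_*$.

Take an even $n$ with $Y_n\equiv y_*+\eta$ and $0<|\eta|<\delta/w$. By (3) and the row test, row $n$ has at most one on-edge meeting the strip. Its increment is $(-1)^k\operatorname{sgn}\eta$, with $k$ independent of $n$.

By (D), every block of $C'w$ consecutive rows contains such rows with both signs of $\eta$. Within the strip, two such rows cannot be crossed in the same direction. Hence no arc traverses the block. ∎

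**Lemma 4.** For each $\sigma_0$ there is $M$ with the following property. If $w$ is $(F,M)$-tame, no arc of horizontal extent at least $Mw$ stays within vertical distance $w$ of a line of slope $\sigma$, $|\sigma|\le\sigma_0$.

*Proof.* Suppose there is such an arc. It crosses every column in an interval $J$ of length $Mw-2$ in a common direction. So there is $e=\pm1$ such that each of these columns has a *marked edge*, within $w+1$ of the line, with $V=e$.

On marked edges, $N_i=L_i(m)+O(w)$, where the $L_i$ are affine functions with the distinct slopes
$$(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(\sigma+P,\ \sigma-P,\ \sigma+Q,\ \sigma-Q).$$
All $O(w)$ bounds in this proof depend only on $P$ and $\sigma_0$. Using (S), fix a small $\delta$ such that $\|k\alpha\|>10\delta/w$ for all the nonzero $k=O(w)$ that occur.

*Step 1: near-periods.* For $0<\eta\le\delta$, an *$\eta$-return* consists of an integer $j\neq0$ and even integers $k_1,\dots,k_4$ with
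$$k_1-k_4=k_3-k_2=2j,\qquad |k_i-\sigma_ij|\le w,\qquad \|k_i\alpha\|,\ \|2j\alpha\|\le\eta/w .$$
There is one with $|j|\le32w/\eta^3$. To see this, apply Minkowski's linear forms theorem to
$$j,\quad 2l_1-\sigma_1j,\quad 2l_2-\sigma_2j,\quad 2j\alpha-p_0,\quad 2l_1\alpha-p_1,\quad 2l_2\alpha-p_2 .$$
The determinant has modulus 4. Use the bounds $32w/\eta^3$, $w$, $w$, and $\eta/(2w)$ three times. Put $k_1=2l_1$ and $k_2=2l_2$. The conditions on $k_3,k_4$ follow because $\sigma_1-\sigma_4=\sigma_3-\sigma_2=2$. If $j$ were $0$, the choice of $\delta$ would force the whole solution to vanish.

At most one $k_i$ in a return is zero. Otherwise $j=O(w)$, contradicting $\|2j\alpha\|\le\delta/w$.

Fix a $\delta$-return $(j,k)$. By (S), there is a constant $\delta'<\delta/10$ with $\|k_i\alpha\|>4\delta'/w$ whenever $k_i\ne0$. Fix a $\delta'$-return $(j',k')$. By (S) and (D), for large $M$ there is $m_0$ in the middle third of $J$ with $\|c_{m_0}\|<\|2j'\alpha\|$. For large $M$, all columns used below lie in $J$.

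*Step 2: a frame.* On the two columns $m=m_0\pm j'$, the numbers $\langle c_m\rangle$ have opposite signs and modulus at most $2\delta'/w$. By (2), each of the two marked edges has an index $i\in\{1,3\}$ with
$$\|\mu_i(N_i)\|\le2\delta'/w,\qquad (-1)^{N_i}=e\operatorname{sgn}\langle c_m\rangle .$$
The two integers $N_i\mp k_i'$ therefore have opposite parity. Each equals $L_i(m_0)+O(w)$, and $\|\mu_i\|\le3\delta'/w$ at each. By the choice of $\delta$, they cannot have the same index $i$.

Call them $r_1$ and $r_3$, and put $r_4=r_1-2m_0$ and $r_2=r_3-2m_0$. Then $r$ is a frame. Since $\mu_1(r_1)-\mu_4(r_4)=\mu_3(r_3)-\mu_2(r_2)=c_{m_0}$,
$$r_i=L_i(m_0)+O(w),\qquad \|\mu_i(r_i)\|\le4\delta'/w\qquad(1\le i\le4).$$

*Step 3: contradiction.* Consider the frames $r^\pm=r\pm k$, with indicators $\chi_i^\pm$. The first column of $r^\pm$ is $m_0\pm j$. By (4), its second columns are within $O(w)$ of that. On the marked edges of these columns $N_i=r_i^\pm+O(w)$, so Lemma 2 applies with $\rho=2\delta/w$. With $e'=(-1)^{r_1}e$, each of the two frames satisfies
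$$e'\in\{\chi_1-\chi_4,\ \chi_2-\chi_3\}\quad\text{and}\quad e'\in\{\chi_1-\chi_3,\ \chi_2-\chi_4\}.$$
Each of the four resulting cases gives $e'(\chi_1+\chi_2-\chi_3-\chi_4)\ge1$. The sum of this quantity over the two frames is thus at least 2.

On the other hand, $\chi_i^++\chi_i^-=1$ whenever $k_i\neq0$, because then $\|k_i\alpha\|>\|\mu_i(r_i)\|$. This holds for at least three indices, so the sum has modulus at most 1. ∎

**Proof of Theorem 1(b).** An infinite path with a bounded projection lies in a strip. Fix $w$ large enough for that strip, and choose $F$ accordingly. Long arcs of the path contradict Lemma 3 if the strip is vertical, and Lemma 4 otherwise. ∎

## 5. Traps

**Lemma 5.** There is $\kappa=\kappa(P)>0$ such that the following holds for every large denominator $q$. Let $z$ be regular with $t\in[0,1)$. Let $r$ be a frame with $|r_i|\le\kappa q$, $r_1<r_3$ and $r_1<r_4$. Suppose the four $x_i$ all lie in $(0,\frac1{10q})$, or all lie in $(-\frac1{10q},0)$. Then $\gamma(z)\subset[-q,q]^2$.

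*Proof.* We find a rectangle around $S_0$ with no on-edge on its boundary.

Let $m$ be the first column and $m'$ a second column. By (4), $m<0<m'$. Put $D=\lfloor q/50\rfloor$. Choose $\kappa$ so that $|r_i|$, $|m|$, $|m'|$, and all $|a_l|+1$ and $|b_l|+1$ with $m\le l\le m'$, are at most $D$. Let
$$A=\{\ell\alpha:\ \ell\in\mathbb Z+\tfrac12,\ |\ell|\le3D\}\subset\mathbb T .$$

Some $y_*\in\{0,\frac12\}$ has distance at least $2/q$ from $A$. Otherwise $\ell\alpha=p+\eta$ and $\ell'\alpha=p'+\frac12+\eta'$ for two such half-integers $\ell,\ell'$, with $p,p'\in\mathbb Z$ and $|\eta|,|\eta'|<2/q$. This gives
$$\tfrac14\le|\ell'p-\ell(p'+\tfrac12)|=|\ell\eta'-\ell'\eta|<12D/q<\tfrac14 .$$

*Horizontal sides.* Put $y_0=(r_1+r_2)/2\in\mathbb Z+\frac12$ and $Y_n=(x_1+x_2)/2+(n-y_0)\alpha$. Then $2Y_n\equiv d_n$. For the terms of (3) between columns $m$ and $m'$, we have $\mu_i(n+k)\equiv Y_n+\xi$, where
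$$\xi=(k+y_0-r_i)\alpha+x_i-(x_1+x_2)/2$$
is within $1/(10q)$ of $A$. By the row test, a row with $\|Y_n-y_*\|\le1/q$ has no on-edge between the two columns.

By (D2), any $q$ consecutive rows include such a row. No row with $|n|\le2D$ qualifies, since then $Y_n$ is within $1/(10q)$ of $A$. So there are such rows $n_\pm$ with $2D<\pm n_\pm<q-2D$.

*Vertical sides.* Between these rows, on columns $m$ and $m'$, we have $|N_i-r_i|<q$. By (D1), Lemma 2 applies with $\rho=1/(10q)$. All $\chi_i$ are equal, so there is no on-edge. ∎

**Lemma 6.** Let $B,O\subset\mathbb R^d$ be nonempty open sets, and let $\Sigma$ be a coset of $2\mathbb Z^d$ in $\mathbb Z^d$. For almost every $\theta\in\mathbb T^d$ there are infinitely many denominators $q$ such that
$$\theta+r\alpha\in q^{-1}O \pmod{\mathbb Z^d}\quad\text{for some } r\in\Sigma\cap qB .$$

*Proof.* We may assume $B$ and $O$ are cubes of side less than $\frac12$. Let $B'$ be a smaller cube concentric with $B$. By (D1), the sets $q^{-1}O-r\alpha$, $r\in\Sigma\cap qB'$, are disjoint. So the measure of their union $E_q$ is bounded below for large $q$, and $E=\limsup E_q$ has positive measure.

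Since $2\alpha\mathbb Z^d$ is dense, $E+2\alpha\mathbb Z^d$ has full measure. Its points have the required property, because $qB'-2g\subset qB$ for fixed $g\in\mathbb Z^d$ and large $q$. ∎

**Proof of Theorem 1(c).** Use $(\theta_1,\theta_3,\theta_4)\in\mathbb T^3$ as coordinates. Apply Lemma 6 with $(r_1,r_3,r_4)$ of parity (even, odd, even), and
$$\begin{aligned}B&=\{r_1<r_3,\ r_1<r_4,\ \max|r_i|<\kappa/3\},\\ O&=\{x_1,\ x_3,\ x_4,\ x_3+x_4-x_1\in(0,\tfrac1{10})\}.\end{aligned}\tag{5}$$
Put $r_2=r_3+r_4-r_1$. Then almost every point satisfies the hypotheses of Lemma 5. ∎

The next lemma keeps limits of long orbits off the walls. This is the difficulty described in [S2, §3.7].

**Lemma 7.** On almost every circle, every nonregular point has a neighbourhood in the circle on whose regular points $\operatorname{diam}\gamma(z)$ is bounded.

*Proof.* Apply Lemma 6 to $\pi(z)\in\mathbb T^2$, once for each open quadrant. Almost every circle has $t\notin\mathcal T$ and the following property. For each quadrant and infinitely many $q$, there are an even $g$ and an odd $g'$ in $(-\kappa q/3,0)$ such that
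$$(y,y')=(\langle\theta_1-\theta_4+g\alpha\rangle,\ \langle\theta_1-\theta_3+g'\alpha\rangle)$$
lies in that quadrant and $|y|,|y'|<1/(30q)$.

At a nonregular point of such a circle, $\mu_i(r_i)\in\mathbb Z$ for some $i$ and some integer $r_i$. Complete $r_i$ to a frame by $r_1-r_4=g$ and $r_1-r_3=g'$. For large $q$, all its entries have modulus at most $\kappa q$. Moreover
$$(x_1,x_2,x_3,x_4)=(x_1,\ x_1-y-y',\ x_1-y',\ x_1-y).$$

Choose the quadrant so that $x_i=0$ is the smallest of these four numbers. A small positive move along the circle puts all four in $(0,\frac1{10q})$, and Lemma 5 applies with this fixed $q$. For negative moves, choose the quadrant that makes $x_i$ the largest. ∎

## 6. Infinite orbits on almost every circle

A *crossing* of an integer interval $[m,m']$ is an arc joining columns $m$ and $m'$ whose interior lies strictly between them. Distinct crossings of the same interval are disjoint.

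**Lemma 8.** On almost every circle, every regular point has a crossing of $[0,L]$ for every $L\ge1$.

*Proof.* Take a circle with $t\in[0,1)\setminus\mathcal T$. Having a crossing of $[0,L]$ is an open condition among its regular points. It is also invariant under rotation by $\alpha$, which translates the picture vertically. So it holds for all regular points of the circle or for none. Suppose it holds for none.

By Lemma 3, a curve entering the strip $0<x<L$ through column 0 leaves through column 0 a bounded distance away. This pairs the on-edges of column 0. Paired edges have opposite increments and are a bounded distance apart. Hence $h(0,N)-h(0,0)$ is bounded, uniformly in $N$ and in the regular point.

The numbers $c=c_0$ and $c'=c'_0$ are constant on the circle, and $(c,c')=\pi(z)+(0,\alpha)$. By (2), $V(0,n)=(-1)^nf(u+n\alpha)$, where
$$f(x)=s(x)+s(x-c-c')-s(x-c)-s(x-c').$$
For $k\neq 0$,
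$$|\hat f(k)|=\frac{2\,|\sin\pi kc\ \sin\pi kc'|}{\pi|k|}.$$
Put $\beta_k=k\alpha+\frac12$. Parseval's identity in the variable $u$ gives
$$\sup_N\sum_{k\ne0}|\hat f(k)|^2\,\frac{\sin^2\pi N\beta_k}{\sin^2\pi\beta_k}<\infty .$$
Averaging over $N$ and applying Fatou's lemma gives $\sum|\hat f(k)|^2/\|\beta_k\|^2<\infty$.

By (D2), infinitely many $k>0$ satisfy $\|\beta_k\|\le1/k$. Along this sequence, which depends only on $\alpha$, we must have
$$\sin\pi kc\ \sin\pi kc'\to0 .$$
This holds only on a null set of $(c,c')$. Indeed, the measure of $\{|\sin\pi kc\,\sin\pi kc'|<\eta\}$ is independent of $k$ and tends to 0 with $\eta$. ∎

**Proof of Theorem 1(a).** Take a circle satisfying Lemmas 7 and 8. Translating crossings vertically gives regular points $z_L$ on it with $\operatorname{diam}\gamma(z_L)\ge L$. Let $z$ be a limit point. By Lemma 7, $z$ is regular. If $\gamma(z)$ were closed or empty, it would persist near $z$. So it is infinite.

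The projection along circles is Lipschitz and maps $\mathcal U_P$ onto a set of full area. Hence $\mathcal H^2(\mathcal U_P)>0$. ∎

## 7. Typical parameters

When $F(N)=KN$, we write *$(K,M)$-tame*. Given $K$ and an integer $M\ge2$, call an integer $k\ge0$ *good* if $M^k$ is $(K,M)$-tame. Let $g(k)$ be the number of good integers less than $k$. We prove Theorem 2(a) under the following condition.

**(R)** There is $K$ such that $\liminf g(k)/k>0$ for every $M$.

If $P$ is badly approximable, then for a suitable $K$ every $k$ is good.

For almost every $P$, (R) holds with $K=2$. Indeed, along a run of partial quotients equal to 1, successive denominators have ratio at most 2. A run that is long enough in terms of $M$ spans an interval $[M^k,M^{k+1}]$, and then $k$ is good. Such runs have positive frequency by ergodicity of the Gauss map. By Lévy's theorem, the $n$th denominator satisfies $\log q_n=O(n)$. This gives (R).

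Fix $P$ and $K$ as in (R). We take $M$ large in terms of $P$ and $K$.

### The upper bound

Use the coordinates and the sets $B,O,\Sigma$ from (5). Let $w=M^k$ with $k$ good. Choose denominators $q'\in[8w,8Kw]$ and $q\in[Nw,KNw]$. Here the constant $N$ is so large that Lemma 5 applies to $q$ and that $qB$ contains a cube of side $2q'+2$.

By (D2), the points $-r\alpha$ with $r\in\Sigma\cap qB$ meet every cube of side $1/(2w)$. Hence every cube of side $1/w$ contains one of the sets $q^{-1}O-r\alpha$. For large $M$, this set contains an $M$-adic cube of side $M^{-k-1}$. By Lemma 5, the regular points of that cube are periodic.

So the regular points with infinite orbits are covered by at most $M^{3k}(1-M^{-3})^{g(k)}$ cubes of side $M^{-k}$, for every $k$. The nonregular points have dimension 2. By (R), $\dim_H\mathcal U_P<3$.

### Curves must fold

**Lemma 9.** For all large integers $M$, the following holds for every $(K,M)$-tame integer $w$. Each crossing of $[m,m+Mw]$ contains two crossings of some interval $[m+iw,m+(i+1)w]$, $0\le i<M$.

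*Proof.* Suppose there are counterexamples with $M\to\infty$. Traverse each from its left endpoint, and cut it at its first visits to the columns $m+iw$. The piece starting on column $m+iw$ cannot return to column $m+(i-1)w$, as that would create a second crossing. So it lies in a strip of width $2w$. By Lemma 3, its diameter is at most $Cw$, with $C=C(P,K)$.

Translate the arcs and shrink them by the factor $Mw$. A subsequence converges uniformly to the graph of a $C$-Lipschitz function on $[0,1]$. Let $M_1$ be given by Lemma 4 with $\sigma_0=C$.

The limit function is differentiable at some interior point. So for some small $\rho>0$, its graph is within vertical distance $\rho/2$ of a tangent line over an interval of length $2M_1\rho\le1$.

For large $M$ in the subsequence, the scale $w'=\rho Mw$ is $(K,M_1)$-tame. The original arc then has a subarc of horizontal extent at least $M_1w'$ within vertical distance $w'$ of a line whose slope has modulus at most $C$. This contradicts Lemma 4. ∎

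### The lower bound

For each $n$ we construct a random point $Z_n\in X$.

1. Choose $z\in X$ uniformly. By Lemma 8, almost surely it has a crossing of $I_n=[0,M^n]$. Let $\gamma_n$ be the first such crossing in a fixed enumeration of all possible ones.
2. For $k=n-1,\dots,0$, choose $I_k$ uniformly and independently among the $M$ equal subintervals of $I_{k+1}$. Then choose $\gamma_k$ uniformly among the crossings of $I_k$ contained in $\gamma_{k+1}$. Let $n_k\ge1$ be the number of these crossings.
3. If $(m,l+\frac12)$ is the left endpoint of $\gamma_0$, put $Z_n=z+(Pm,l\alpha,l\alpha)$.

Then $\operatorname{diam}\gamma(Z_n)\ge M^n$. The circle containing $Z_n$ depends only on $z$ and $m$, which are independent. So $\pi(Z_n)$ is uniformly distributed.

Let $R_k=\#\{j<k:n_j\ge2\}$. By Lemma 9, for good $j$ the event $n_j\ge2$ has conditional probability at least $1/M$, given the earlier choices. Comparison with a binomial variable gives
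$$\Pr\big(R_k<g(k)/(2M)\big)\le e^{-g(k)/(8M)} .$$
By (R), this is summable in $k$. Given $\eta\in(0,1)$, we can therefore choose $k_0$, independent of $n$, such that
$$\mathcal E_n=\{R_k\ge g(k)/(2M)\ \text{ for all }k_0\le k\le n\}$$
has probability at least $1-\eta$. Define $\nu_n(\cdot)=\Pr(\mathcal E_n\text{ and }Z_n\in\cdot)$. Regard it as a measure on $\mathbb T^2\times\mathbb T$, using the coordinates $(\pi,u)$.

Let $k\in[k_0,n]$ be good. Condition on $z$, on all the $I_j$, and on $\gamma_k$. This fixes the circle. Each outcome $\gamma_0$ determines the intermediate arcs and has conditional probability $\prod_{j<k}n_j^{-1}$. For outcomes in $\mathcal E_n$, this is at most $2^{-g(k)/(2M)}$.

Different outcomes have different $l$. By Lemma 3, these values of $l$ lie in an interval of length $O(M^k)$. By (S), the corresponding points of the circle are $\delta M^{-k}$-separated, where $\delta=\delta(P,K)$. Consequently
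$$\nu_n(A\times I)\le|A|\,2^{-g(k)/(2M)}$$
for every Borel set $A\subset\mathbb T^2$ and every interval $I$ with $|I|<\delta M^{-k}$.

Given a short interval $I$, let $k'$ be the largest integer with $|I|<\delta M^{-k'}$, and use the largest good $k\le k'$. Then $g(k)\ge g(k')-1$. By (R), any weak limit $\nu$ of the $\nu_n$ satisfies
$$\nu(A\times I)\le C|A|\,|I|^{\varepsilon},\qquad \nu(A\times\mathbb T)\le|A|,\qquad \nu(\mathbb T^3)\ge1-\eta .\tag{6}$$
Here $\varepsilon>0$ does not depend on $\eta$.

In particular, balls of radius $\rho$ have measure $O(\rho^{2+\varepsilon})$, so $\nu$-almost every point is regular. A regular periodic point has a neighbourhood that $Z_n$ avoids for large $n$. Thus $\nu$ is carried by points with infinite orbits. The mass distribution principle gives $\dim_H\mathcal U_P\ge2+\varepsilon$.

Finally, disintegrate $\nu=\int\nu_\zeta\,d\zeta$ over $\zeta\in\mathbb T^2$. By (6), almost every $\nu_\zeta$ has mass at most 1 and satisfies $\nu_\zeta(I)\le C|I|^\varepsilon$. Also $\nu_\zeta\ne0$ on a set of measure at least $1-\eta$. Almost every circle with $\nu_\zeta\neq0$ meets $\mathcal U_P$ in dimension at least $\varepsilon$. Letting $\eta\to0$ completes the proof of Theorem 2(a). ∎

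## 8. Parameters with dimension two

**Lemma 10.** Let $p/q\in(0,\frac12)$ be reduced with $q$ even. Let $\alpha=p/q+\tau$ be irrational, with $|\tau|$ small in terms of $q$. Then the regular points of $[0,1)^3$ with infinite orbits can be covered by $C_q|\tau|^{-2}$ balls of radius $|\tau|$.

*Proof.* Constants here depend only on $q$. Let $z$ be regular with $\gamma(z)$ infinite. We show that $z$ is within $O(|\tau|)$ of a finite family of planes that depends only on $q$. Put $\Delta(x)=\operatorname{dist}(x,2\mathbb Z)$.

*Step 1: the large-scale height.* For $k=O(1/|\tau|)$,
$$G_i(k)=\frac{\Delta(q\theta_i+q\tau k)}{2q^2\tau}+\text{const}+O(1).\tag{7}$$
To see this, split the range into $O(1)$ intervals on which $e=\lfloor q(\theta_i+\tau k)\rfloor$ is constant. On such an interval,
$$s(\mu_i(k))=s\big((e+kp)/q\big)-(\theta_i+\tau k-e/q).$$
Since $p$ is odd and $q$ is even, the alternating sum over $q$ consecutive $k$ is
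$$(-1)^e\sum_{j=0}^{q-1}(-1)^js(j/q)+O(|\tau|)=\tfrac12(-1)^e+O(|\tau|).$$
Summing over blocks gives (7).

Put $\psi_i=q\theta_i+q\tau N_i$. For $|m|,|n|\le1/|\tau|$, (1) and (7) give
$$2q^2\tau\,h=H+\text{const}+O(|\tau|),\qquad H=\Delta(\psi_1)-\Delta(\psi_2)+\Delta(\psi_3)-\Delta(\psi_4).$$
We have
$$\psi_1-\psi_4=\psi_3-\psi_2=q(t+2\tau m),$$
$$\psi_1+\psi_2=\psi_3+\psi_4=q(u+v+\tau(2n-1)).$$
Within this range, on both sides of $S_0$ there are columns where the first quantity is within $O(|\tau|)$ of $2\mathbb Z$. Above and below $S_0$ there are rows where the second is. On the boundary of the resulting rectangle, $H=O(|\tau|)$.

The curve $\gamma(z)$ meets this boundary, and $h$ is constant along its left side. Hence $H(0,0)=O(|\tau|)$, that is,
$$H_0(z):=\Delta(qu)-\Delta(qv)+\Delta(q(v+t))-\Delta(q(u-t))=O(|\tau|).$$
The function $H_0$ is affine on each cell cut out by the planes $q\theta_i\in\mathbb Z$. On cells where it is not constant, this places $z$ within $O(|\tau|)$ of a plane.

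*Step 2: cells where $H_0$ is constant.* Put $e_i=\lfloor q\theta_i\rfloor$. The gradient of $H_0$ vanishes exactly when $e_1\equiv e_4\not\equiv e_2\equiv e_3\pmod2$. The number $e_1+e_2-e_3-e_4$ is then even and has modulus at most 1, so it is zero.

Suppose each $\theta_i$ is farther than $10q|\tau|$ from $q^{-1}\mathbb Z$. Then, for $|k|\le10q$,
$$\mu_i(k)\in J(e_i+kp),\qquad J(e):=\Big(\frac eq,\frac{e+1}q\Big)\subset\mathbb T .$$
Note that $\lambda(x,c)=0$ whenever $x$ and $x-c$ lie in the same $J(e)$. We work inside $[-q,q]^2$.

* On a column with $e_1-e_4+2mp\equiv0\pmod q$, the points $\phi_1,\phi_4$ share an interval, and so do $\phi_3,\phi_2$. By (2), there is no on-edge.
* On a row with $e_1+e_2+1+2np\equiv0\pmod q$, the points $\mu_1(n+k)$ and $-\mu_2(n-k)$ share an interval, and so do $\mu_3(n+k)$ and $-\mu_4(n-k)$. By (3), there is no on-edge.

The parities of the $e_i$ make both congruences solvable in $[1,q]$ and in $[-q,-1]$. So $\gamma(z)$ is trapped in a rectangle, a contradiction. Hence $z$ is within $O(|\tau|)$ of a plane $q\theta_i\in\mathbb Z$. ∎

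**Proof of Theorem 2(b).** Choose $\tau_q\in(0,1/q)$ so small that Lemma 10 applies for $|\tau|<\tau_q$ and that $C_q\le\log(1/\tau_q)$. Consider the irrational $\alpha\in(0,\frac12)$ with $|\alpha-p/q|<\tau_q$ for infinitely many reduced $p/q$ with $q$ even. They form a residual set.

For such $\alpha$ and any $d>2$, the covers in Lemma 10 have $d$-dimensional sums $O(|\tau|^{d-2}\log(1/|\tau|))$, which tend to 0. The nonregular points have dimension 2. So $\dim_H\mathcal U_P\le2$, and Theorem 1(a) gives equality. ∎

The exact value of the dimension for typical $P$, and whether the value 3 occurs for some $P$, are not determined here.
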